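\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\s}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
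\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}
\title[Whitehead's theorem for Kac--Moody algebras]{Whitehead's theorem for integrable modules\\ of Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\g$ be the Kac--Moody algebra of an arbitrary generalized Cartan matrix, let $\n$ be its
positive part, and let $M$ be any integrable $\g$-module. We prove that there is a natural
isomorphism of graded $H^\bullet(\g,\C)$-modules
\[
 H^\bullet(\g,M)\cong H^\bullet(\g,\C)\otimes H^\bullet(\n,M)_0,
\]
where the subscript denotes weight zero. The matrix need not be symmetrizable, and $M$ need not
lie in category $\mathcal O$ or have finite-dimensional weight spaces. In place of the Casimir
operator, the proof glues the cochain complexes relative to the finite-dimensional Levi
subalgebras along the Davis chamber of the Weyl group.

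We deduce the adjoint cohomology, in every degree, of $\g$ and of its standard parabolic and
seaweed subalgebras. We also prove that the Leibniz homology of $[\g,\g]$ vanishes in all
positive degrees when there is no affine component. In indefinite type, the Hochschild cohomology
of $U(\g)$ and the cohomology of the tensor powers of $\g$ are reduced to the Borel subalgebra.
\end{abstract}
\maketitle

\section{Introduction}
For a semisimple Lie algebra $\g$ and a finite-dimensional module $M$, Whitehead's theorem says that
$H^\bullet(\g,M)\cong H^\bullet(\g,\C)\otimes M^{\g}$; see \cite{CE48,HS53}. For a Kac--Moody
algebra, the role of the finite-dimensional modules is played by the integrable ones, and the
corresponding problem is to determine their cohomology. The classical proof uses the Casimir
operator. In infinite dimensions that operator requires a symmetrizable Cartan matrix and a
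boundedness condition on the module. It does not act on the adjoint module, on its tensor powers,
or on the enveloping algebra.

We solve the problem for all integrable modules and all generalized Cartan matrices. The ground
field is $\C$, and cochains are arbitrary alternating multilinear maps, with no continuity or support
condition. Write $\g=\n^-\oplus\h\oplus\n$ and $\fb=\h\oplus\n$. The cochains of weight zero on $\n$
have cohomology $H^\bullet(\n,M)_0=H^\bullet(\fb,\h;M)$.

\begin{theorem}[Factorization]\label{thm:main}
Let $\g$ be a Kac--Moody algebra, let $\p\supseteq\fb$ be a standard parabolic subalgebra,
possibly $\g$ itself, and let $M$ be an integrable $\p$-module. Then:
\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=3pt]
\item the restriction map $H^\bullet(\p,\h;M)\to H^\bullet(\n,M)_0$ has a section $\sigma$ that is
natural in $M$;
\item the map $a\otimes x\mapsto a\smile\sigma(x)$ is an isomorphism
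\[
 H^\bullet(\p,\h;\C)\otimes H^\bullet(\n,M)_0\xrightarrow{\ \sim\ }H^\bullet(\p,\h;M);
\]
\item the same formula defines a natural isomorphism of graded $H^\bullet(\p,\C)$-modules
\[
 H^\bullet(\p,\C)\otimes H^\bullet(\n,M)_0\xrightarrow{\ \sim\ }H^\bullet(\p,M).
\]
\end{enumerate}
\end{theorem}

In each degree, the second factor is computed from finitely many weight spaces of $M$
(Proposition~\ref{prop:finite}). In finite type it equals $M^{\g}$, and the theorem is Whitehead's.
In infinite type it can be nonzero in any degree, even when $M^{\g}=0$ (Example~\ref{ex:loop}).

Earlier work treats particular coefficients or particular degrees. For trivial coefficients see
\cite{Lep79,Kum02}. For symmetrizable matrices and coefficients in category $\mathcal O$, Kumar
\cite{Kum86} proved a vanishing theorem of Whitehead type. The closest precedent for the shape of
Theorem~\ref{thm:main} is due to Teleman \cite{Tel98}. He obtained such a factorization for current
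algebras on affine curves, with coefficients built from highest weight and evaluation modules, using
the moduli stack of bundles. For adjoint coefficients, the first cohomology is studied in
\cite{Ber76,Far88}, and the second cohomology of current algebras in \cite{LR88}. We know of no
published computation of the adjoint cohomology in all degrees in indefinite type.

Theorem~\ref{thm:main} supplies this computation. If $\s$ is $\g$, or more generally a standard
parabolic or seaweed subalgebra of $\g$, then
\[
 H^\bullet(\s,\s)\cong H^\bullet(\s,\C)\otimes Z(\s).
\]
In finite type this is due to Tolpygo \cite{Tol72} for parabolics and to Coll and Hylton
\cite{CH26} for seaweeds, following work of Elashvili and Rakviashvili \cite{ER16} in type $A$.

A second consequence concerns the derived algebra $\g'=[\g,\g]$. Gao \cite{Gao00} proved that its
second Leibniz homology group vanishes outside affine type. We prove that, if the Cartan matrix has
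no affine component, then
\[
 HL_k(\g')=0\qquad\text{for every }k\geq1.
\]
Pirashvili conjectured that such vanishing characterizes the semisimple algebras among
finite-dimensional Lie algebras \cite{Pir13,BW}. We do not decide that conjecture, but
Example~\ref{ex:singular} shows that its analogue for finitely presented Lie algebras is false.

Finally, in indefinite type we obtain
\[
 H^\bullet(\g,\g^{\otimes k})\cong H^\bullet(\g,\C)\otimes H^\bullet(\n,\fb^{\otimes k})_0,\qquad
 HH^\bullet(U(\g))\cong H^\bullet(\g,\C)\otimes H^\bullet(\n,U(\fb))_0 .
\]
The groups in the first formula are finite-dimensional in each degree, although $\g^{\otimes k}$ has
infinite-dimensional weight spaces for $k\geq2$.

The proof begins by filtering the complex $C^\bullet(\g,\h;M)$. By the Garland--Lepowsky theorem,
the graded pieces that carry cohomology are indexed by the Weyl group. A rank-one argument, modeled
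on Demazure's proof of Bott's theorem \cite{Dem76}, shows that each of them contributes a shifted copy of
$H^\bullet(\n,M)_0$. The main point is that these copies do not cancel. We show that the complex
relative to a finite-dimensional Levi subalgebra $\fl_J$ retains exactly those pieces whose Weyl group
element has no descent in $J$. Gluing these complexes over all such $J$ removes every piece but the
one indexed by the identity, and this produces $\sigma$. The gluing scheme is adapted from Davis's
work on Coxeter groups \cite{Dav08} and from Kitchloo's decomposition of the classifying space of a
Kac--Moody group \cite{Kit98}.

Section~2 collects the facts on roots and Weyl groups that we use. Section~3 studies the homogeneous
cohomology of $\n$, and Section~4 contains the proof of Theorem~\ref{thm:main}. The applications are
in Section~5 and the examples in Section~6.

\section{Root-theoretic structure and the Davis chamber}
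Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, with $I$ finite. Fix a
finite-dimensional space $\h$ and linearly independent families $\alpha_i\in\h^*$ and
$\alpha_i^\vee\in\h$ with $\alpha_j(\alpha_i^\vee)=a_{ij}$. We do not require $\dim\h$ to be minimal.
As in \cite{Kum02}, the Kac--Moody algebra $\g$ is generated by $\h$ and elements $e_i,f_i$, subject
to the Chevalley and Serre relations. For symmetrizable $A$ this agrees with the definition in
\cite{Kac90}, by the Gabber--Kac theorem. These two books contain the standard facts recalled below.

Let $\Delta$ be the set of roots, put $Q_+=\sum_i\mathbb Z_{\geq0}\alpha_i$, and let $\hgt$ be the height
function on $Q_+$. Let $W$ be the Weyl group, with length function $\ell$. Choose $\rho\in\h^*$ with
$\rho(\alpha_i^\vee)=1$ for all $i$, and put
\[
 w\cdot\lambda=w(\lambda+\rho)-\rho,\qquad \gamma_w=\rho-w\rho=-(w\cdot0).
\]
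The set $\Phi_w$ of positive roots made negative by $w^{-1}$ has $\ell(w)$ elements, and their sum
is $\gamma_w$. The weights $\gamma_w$ are pairwise distinct.

For $J\subseteq I$, let $\n_J\subseteq\n$ and $\n_J^-\subseteq\n^-$ be the sums of the root spaces
supported on $J$, and let $\fu_J$ be the sum of the remaining root spaces of $\n$. Put
\[
 \fl_J=\n_J^-\oplus\h\oplus\n_J,\qquad \p_J=\n_J^-\oplus\fb=\fl_J\ltimes\fu_J.
\]
Then $\fl_J$ is a Kac--Moody algebra for the submatrix indexed by $J$, with Weyl group $W_J$.
A weight $\lambda$ is \emph{$J$-dominant} if $\lambda(\alpha_j^\vee)\in\mathbb Z_{\geq0}$ for all
$j\in J$.

\begin{definition}
A \emph{weight module} is a module that is the direct sum of its $\h$-weight spaces. A
$\p_J$-module is \emph{integrable} if it is a weight module on which $e_j$ and $f_j$ act locally
nilpotently for all $j\in J$. The set $J$ is \emph{spherical} if $W_J$ is finite.
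\end{definition}

If $J$ is spherical, then $\fl_J$ is finite-dimensional and reductive, and every integrable
$\p_J$-module is a direct sum of finite-dimensional simple $\fl_J$-modules.

The following theorem was proved by Garland and Lepowsky \cite{GL76} for symmetrizable matrices and
by Kumar \cite{Kum90} in general; see also \cite[Chapter~IX]{Kum02}.

\begin{theorem}[Garland--Lepowsky, Kumar]\label{thm:GL}
For every generalized Cartan matrix and every $q\geq0$, there are isomorphisms of $\h$-modules
\[
 H_q(\n,\C)\cong\bigoplus_{\ell(w)=q}\C_{\gamma_w},\qquad
 H_q(\n^-,\C)\cong\bigoplus_{\ell(w)=q}\C_{-\gamma_w}.
\]
\end{theorem}

For the applications we need to know when these weights, or their translates, are roots.

\begin{lemma}\label{lem:root}
Let $\lambda\in\h^*$ be $W$-invariant, and suppose that $\lambda+\gamma_w\in\Delta\cup\{0\}$.
Then $\lambda\in Q_+$ or $-\lambda\in Q_+$. If $\lambda=0$, then $\ell(w)\leq1$.
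\end{lemma}
\begin{proof}
Put $\beta=\lambda+\gamma_w$, so that $w^{-1}\beta=\lambda-\gamma_{w^{-1}}$. If $-\beta\in Q_+$, then
$-\lambda=\gamma_w-\beta\in Q_+$. If $w^{-1}\beta\in Q_+$, then
$\lambda=w^{-1}\beta+\gamma_{w^{-1}}\in Q_+$. In both cases $\lambda=0$ forces $w=1$. In the remaining
case $\beta\in\Phi_w$, and $-\lambda$ is the sum of the other $\ell(w)-1$ elements of $\Phi_w$.
\end{proof}

\begin{lemma}\label{lem:vinberg}
Let $0\neq\beta\in Q_+$. If every indecomposable component of $A$ is of indefinite type, then
$\beta(\alpha_i^\vee)<0$ for some $i$. If no component is of affine type, then $\beta$ is not
$W$-invariant.
\end{lemma}
\begin{proof}
For $\beta=\sum_jv_j\alpha_j$ we have $\beta(\alpha_i^\vee)=(Av)_i$. By \cite[Theorem~4.3]{Kac90}, a
component of finite type is invertible, and on a component of indefinite type the conditions
$v\geq0$ and $Av\geq0$ force $v=0$.
\end{proof}

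Fix $K\subseteq I$. The \emph{Davis chamber} $\Sigma$ of $W_K$ is the finite simplicial complex whose
simplices are the chains $J_0\subsetneq\dots\subsetneq J_r$ of spherical subsets of $K$. The empty
set is allowed, so $\Sigma$ is a cone with apex $\varnothing$. For $\gamma\in Q_+$, let
$\Sigma_\gamma$ be the full subcomplex on the vertices $J$ for which $-\gamma$ is not $J$-dominant.
A simplex lies in $\Sigma_\gamma$ if and only if its smallest vertex does.

\begin{lemma}\label{lem:davis}
If $w\in W_K$ and $w\neq1$, then $H^\bullet(\Sigma,\Sigma_{\gamma_w};\C)=0$.
\end{lemma}
\begin{proof}
The descent set $D=\{i:\ell(s_iw)<\ell(w)\}$ is a nonempty subset of $K$, and it is spherical
\cite[Lemma~4.7.2]{Dav08}. The integer $-\gamma_w(\alpha_i^\vee)=\rho(w^{-1}\alpha_i^\vee)-1$ is
negative exactly when $i\in D$. So the vertices of $\Sigma_{\gamma_w}$ are the spherical subsets of $K$ that
meet $D$. On this poset the inclusions $J\supseteq J\cap D\subseteq D$ join the identity to a constant
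map through order-preserving maps. Hence $\Sigma_{\gamma_w}$ is contractible, as is $\Sigma$.
\end{proof}

\section{Homogeneous cohomology of the positive part}
Let $M$ be a weight $\fb$-module and $\lambda\in\h^*$. Write $C^\bullet(\n,M)_\lambda$ for the complex
of cochains that send $(\bigwedge\n)_\nu$ into $M_{\nu+\lambda}$ for every $\nu$, and
$H^\bullet(\n,M)_\lambda$ for its cohomology. This complex is an exact functor of $M$.

\subsection{The Garland--Lepowsky input}
A filtration $C=F^0\supseteq F^1\supseteq\cdots$ of a complex is \emph{complete} if
$C=\varprojlim C/F^m$ in each degree. All convergence questions below are settled by the following
observation.

\begin{lemma}\label{lem:complete}
If the filtration is complete and $H^k(\gr^mC)=0$ for all $m\geq m_0$, then $H^k(F^{m_0})=0$.
\end{lemma}
\begin{proof}
Given a $k$-cocycle $z\in F^{m_0}$, choose successively $y_m\in F^m$ with
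$z-d(y_{m_0}+\dots+y_m)\in F^{m+1}$. The series $\sum y_m$ converges to a primitive of $z$.
\end{proof}

\begin{proposition}\label{prop:finite}
Let $M$ be a weight $\fb$-module.
\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=2pt]
\item For every $k$, one has $\dim H^k(\n,M)_0\leq\sum_{\ell(w)=k}\dim M_{\gamma_w}$.
\item The space $H^k(\n,M)_0$ is the $k$-th cohomology of a complex that is a finite direct sum of
weight spaces of $M$, naturally in $M$. In particular, it commutes with directed unions.
\item If $M_{\gamma_w}=0$ whenever $\ell(w)\geq2$, then $H^\bullet(\n,M)_0$ is the cohomology of
\[
 M_0\longrightarrow\bigoplus_{i\in I}M_{\alpha_i},\qquad v\longmapsto(e_iv)_i,
\]
placed in degrees $0$ and $1$.
\end{enumerate}
\end{proposition}
\begin{proof}
In $C=C^\bullet(\n,M)_0$, let $F^m$ consist of the cochains that vanish on $(\bigwedge\n)_\nu$ for
$\hgt\nu<m$. This filtration is complete. The terms of the differential that involve the action on
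$M$ raise the filtration degree. Hence Theorem~\ref{thm:GL} gives
\[
 H^k(\gr^mC)=\bigoplus_{\hgt\nu=m}\Hom\bigl(H_k(\n,\C)_\nu,M_\nu\bigr)
 \cong\bigoplus_{\ell(w)=k,\ \hgt\gamma_w=m}M_{\gamma_w}.
\]
Choose $m$ larger than $\hgt\gamma_w$ for the finitely many $w$ of length at most $k+1$. By
Lemma~\ref{lem:complete}, $H^k(C)=H^k(C/F^m)$. This proves (i). It also proves (ii), because the part
of $\bigwedge\n$ of height less than $m$ is finite-dimensional. Under the hypothesis of (iii), $F^2$ is
acyclic, and $C/F^2$ is the displayed complex.
\end{proof}

\subsection{Dominant weights and reflections}
We use Kostant's theorem \cite{Kos61} in the following form. Let $J$ be spherical and let $V$ be the
finite-dimensional simple $\fl_J$-module of highest weight $\mu$. Then the weights of
$H^a(\n_J,V)$, and also those of $H_a(\n_J^-,V)$, are the $v\cdot\mu$ with $v\in W_J$ and
$\ell(v)=a$. For $a>0$ none of them is $J$-dominant.

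\begin{lemma}\label{lem:dominant}
Let $J\subseteq K$ with $J$ spherical, let $M$ be an integrable $\p_J$-module, and let $\lambda$ be
$J$-dominant. Then the natural maps
\[
 C^\bullet(\n,\n_J;M)_\lambda\longrightarrow C^\bullet(\n,M)_\lambda,\qquad
 C_\bullet(\n_K^-)_\lambda\longrightarrow C_\bullet(\n_K^-,\n_J^-)_\lambda
\]
are quasi-isomorphisms. Here the chain complexes have trivial coefficients.
\end{lemma}
\begin{proof}
Put $X^b=\Hom(\bigwedge^b\fu_J,M)$. Both $\bigwedge^b\fu_J$ and $M$ are direct sums of
finite-dimensional simple $\fl_J$-modules. Therefore
\begin{equation}\label{eq:product}
 X^b\text{ is a direct product of direct sums of finite-dimensional simple $\fl_J$-modules.}
\end{equation}
Since $\n=\n_J\ltimes\fu_J$, the complex $C^\bullet(\n,M)_\lambda$ is the total complex of the
first-quadrant double complex $C^a(\n_J,X^b)_\lambda$. The functor $H^a(\n_J,-)_\lambda$ commutes with
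direct sums and products, so it vanishes on $X^b$ for $a>0$ by Kostant's theorem. For $a=0$ it gives
$(X^b)^{\n_J}_\lambda=C^b(\n,\n_J;M)_\lambda$. This proves the first assertion.

For the second, write $\n_K^-=\n_J^-\ltimes\fv$, where $\fv$ is the sum of the remaining root spaces.
Apply Kostant's theorem to the double complex $C_a(\n_J^-,\bigwedge^b\fv)_\lambda$. Only the
coinvariants of $\bigwedge^b\fv$ survive, and they form the relative chain complex.
\end{proof}

\begin{lemma}[Reflection]\label{lem:reflection}
Let $M$ be an integrable $\p_{\{i\}}$-module, and let $\lambda(\alpha_i^\vee)=k\in\mathbb Z$. If
$k=-1$, then $H^\bullet(\n,M)_\lambda=0$. If $k\geq0$, then there are isomorphisms
\[
 \tau_i:H^q(\n,M)_\lambda\xrightarrow{\ \sim\ }H^{q+1}(\n,M)_{s_i\cdot\lambda}\qquad(q\in\mathbb Z)
\]
such that $\tau_i(a\smile x)=\tau_i(a)\smile x$ for $a\in H^\bullet(\n,\C)_\lambda$ and
$x\in H^\bullet(\n,M)_0$.
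\end{lemma}
\begin{proof}
Put $X=C^\bullet(\fu_{\{i\}},M)$. Let $\varepsilon\in\n^*$ vanish on $\fu_{\{i\}}$ and take the value $1$ on
$e_i$. For any $\mu$, the complex $C^\bullet(\n,M)_\mu$ is the total complex of the two columns
\[
 e_i:X_\mu\longrightarrow X_{\mu+\alpha_i},
\]
the second of which is embedded by $\phi\mapsto\varepsilon\wedge\phi$. By \eqref{eq:product} we may
apply the theory of finite-dimensional $\mathfrak{sl}_2$-modules to this map.

If $\mu(\alpha_i^\vee)=-1$, the map is bijective, which gives the first claim. If $k\geq0$ and
$\mu=s_i\cdot\lambda$, the map is injective, and $f_i^k$ carries $X_\lambda^{e_i}$ isomorphically onto a
complement of its image. Hence $\phi\mapsto\varepsilon\wedge f_i^k\phi$ is a quasi-isomorphism of degree
one from $X_\lambda^{e_i}$ to $C^\bullet(\n,M)_{s_i\cdot\lambda}$. By Lemma~\ref{lem:dominant}, its source
has cohomology $H^\bullet(\n,M)_\lambda$. This defines $\tau_i$.

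By the same lemma, $a$ and $x$ are represented by cocycles $\phi$ and $\psi$ on $\fu_{\{i\}}$ that are
killed by $e_i$. As $\psi$ has weight zero, it is also killed by $f_i$. Thus
$f_i^k(\phi\wedge\psi)=(f_i^k\phi)\wedge\psi$, which is the last claim.
\end{proof}

\begin{proposition}\label{prop:cup}
Let $M$ be an integrable $\p_K$-module and $w\in W_K$. Then the cup product
\[
 H^\bullet(\n,\C)_{w\cdot0}\otimes H^\bullet(\n,M)_0\longrightarrow H^\bullet(\n,M)_{w\cdot0}
\]
is an isomorphism.
\end{proposition}
\begin{proof}
For $w=1$ this holds because $C^\bullet(\n,\C)_0=\C$. If $i\in K$ and $\ell(s_iw)>\ell(w)$, then
$(w\cdot0)(\alpha_i^\vee)\geq0$, and Lemma~\ref{lem:reflection} transports the assertion from $w$ to
$s_iw$.
\end{proof}

\section{Gluing and factorization}
Fix $K\subseteq I$ and an integrable module $M$ over $\p=\p_K$. Put $\m=\n_K^-$. For every spherical
$J\subseteq K$, set
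\[
 C_J=C_J(M)=C^\bullet(\p,\fl_J;M).
\]
These are subcomplexes of
$C_\varnothing=C^\bullet(\p,\h;M)=\Hom_\h(\bigwedge\m\otimes\bigwedge\n,M)$, and
$C_{J'}\subseteq C_J$ when $J\subseteq J'$.

\subsection{The graded pieces}
Let $F^mC_\varnothing$ consist of the cochains that vanish on
$(\bigwedge\m)_{-\gamma}\otimes\bigwedge\n$ whenever $\hgt\gamma<m$. Take $\phi\in F^mC_\varnothing$,
and evaluate $d\phi$ on root vectors, those from $\m$ having total weight $-\gamma$. Two kinds of terms
evaluate $\phi$ at height strictly less than $\hgt\gamma$: those in which an argument from $\m$ acts on
$M$, and those in which it is bracketed with an argument from $\n$. All other terms evaluate $\phi$ at
the same $\gamma$. It follows that the $F^mC_\varnothing$ form a complete filtration by subcomplexes,
and that
\[
 \gr^mC_\varnothing=\bigoplus_{\hgt\gamma=m}G^\gamma,\qquad
 G^\gamma=G^\gamma(M)=\Hom\bigl(C_\bullet(\m)_{-\gamma},\,C^\bullet(\n,M)_{-\gamma}\bigr),
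\]
with the usual differential on the $\Hom$ complex. Since $C_\bullet(\m)_{-\gamma}$ is
finite-dimensional, Theorem~\ref{thm:GL} for $\fl_K$ gives
\begin{equation}\label{eq:pieces}
 H^k(G^\gamma)\cong
 \begin{cases}
 H^{k-\ell(w)}(\n,M)_{w\cdot0},&\gamma=\gamma_w\text{ with }w\in W_K,\\
 0,&\text{otherwise.}
 \end{cases}
\end{equation}
The projection $C_\varnothing\to G^0=C^\bullet(\n,M)_0$ is restriction to $\fb$.

\begin{lemma}\label{lem:graded}
The induced filtration on $C_J$ is complete, and $\gr^mC_J=\bigoplus_{\hgt\gamma=m}G_J^\gamma$ for
subcomplexes $G_J^\gamma\subseteq G^\gamma$. If $-\gamma$ is $J$-dominant, this inclusion is a
quasi-isomorphism. Otherwise $G_J^\gamma=0$.
\end{lemma}
\begin{proof}
Write $\m=\n_J^-\ltimes\fv$ and $X=C^\bullet(\fu_J,M)$ as in Lemma~\ref{lem:dominant}. Then
$\p/\fl_J\cong\fv\oplus\fu_J$ as an $\fl_J$-module, so $C_J=\Hom_{\fl_J}(\bigwedge\fv,X)$.
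Let $E_\gamma$ be the isotypic component of $\bigwedge\fv$ with highest weight $-\gamma$, and let
$P_\gamma$ be its highest weight space. Both are zero unless $-\gamma$ is $J$-dominant.

The module $E_\gamma$ is generated by $P_\gamma$, and all its other weights have greater height. Hence
an element of $C_J$ lies in $F^m$ if and only if it kills every $E_\gamma$ with $\hgt\gamma<m$. In each
degree, therefore,
\[
 F^mC_J=\prod_{\hgt\gamma\geq m}\Hom_{\fl_J}(E_\gamma,X)
       =\prod_{\hgt\gamma\geq m}\Hom\bigl(P_\gamma,X^{\n_J}_{-\gamma}\bigr),
\]
where the second equality uses \eqref{eq:product}. In particular the filtration is complete.

Now let $\hgt\gamma=m$. We have
$(\bigwedge\fv)_{-\gamma}=P_\gamma\oplus(\n_J^-\cdot\bigwedge\fv)_{-\gamma}$. The second summand lies in
isotypic components of smaller height, so $F^mC_J$ kills it. This decomposition also identifies
$P_\gamma$ with $C_\bullet(\m,\n_J^-)_{-\gamma}$. Consequently the image of $F^mC_J$ in
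$\gr^mC_\varnothing$ is the direct sum of the subcomplexes
\[
 G_J^\gamma=\Hom\bigl(C_\bullet(\m,\n_J^-)_{-\gamma},\,C^\bullet(\n,\n_J;M)_{-\gamma}\bigr).
\]
The inclusion $G_J^\gamma\subseteq G^\gamma$ is induced by the two maps of Lemma~\ref{lem:dominant},
and the assertions follow.
\end{proof}

\subsection{The glued complex}
Regard $C^\bullet(\Sigma)\otimes C_\varnothing$ as the complex of simplicial cochains on the Davis
chamber with values in $C_\varnothing$. Define
\[
 T=\bigl\{\phi\in C^\bullet(\Sigma)\otimes C_\varnothing:\
 \phi(J_0\subsetneq\dots\subsetneq J_r)\in C_{J_0}\text{ for every simplex}\bigr\}.
\]
Deleting the first vertex of a chain replaces $C_{J_0}$ by its subcomplex $C_{J_1}$, so $T$ is stable
under the total differential. Evaluation at the vertex $\varnothing$ is a chain map
$T\to C_\varnothing$.

\begin{proposition}\label{prop:glue}
The composite $T\to C_\varnothing\to C^\bullet(\n,M)_0$ is a quasi-isomorphism.
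\end{proposition}
\begin{proof}
Filter $T$ by the filtration on the values. This filtration is complete, because $\Sigma$ is finite.
By Lemma~\ref{lem:graded}, $\gr^mT$ is the sum over $\hgt\gamma=m$ of the complexes $T^\gamma$ of
cochains whose value on $J_0\subsetneq\dots\subsetneq J_r$ lies in $G^\gamma_{J_0}$. Such cochains vanish
on $\Sigma_\gamma$, so
\[
 T^\gamma\subseteq C^\bullet(\Sigma,\Sigma_\gamma)\otimes G^\gamma.
\]
By the same lemma, this inclusion is a quasi-isomorphism in each simplicial degree. There are only
finitely many simplicial degrees, and hence
\[
 H^\bullet(T^\gamma)\cong H^\bullet(\Sigma,\Sigma_\gamma;\C)\otimes H^\bullet(G^\gamma).
\]
Let $\gamma\neq0$. If $\gamma=\gamma_w$ for some $w\in W_K$, the first factor vanishes by
Lemma~\ref{lem:davis}. If not, the second vanishes by \eqref{eq:pieces}. Thus $F^1T$ is acyclic by
Lemma~\ref{lem:complete}.

For $\gamma=0$, the subcomplex $\Sigma_0$ is empty and $\Sigma$ is contractible. So evaluation at
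$\varnothing$ is a quasi-isomorphism $T/F^1T\to G^0$.
\end{proof}

To pass from relative to absolute cohomology we use the following standard lemma.

\begin{lemma}\label{lem:absolute}
Let $\h\subseteq\fa\subseteq\g$ be a subalgebra, and let $N$ be a weight $\fa$-module or the full dual of
one. Then the inclusion of
\[
 C^\bullet(\fa,N)^\h=\textstyle\bigwedge\h^*\otimes C^\bullet(\fa,\h;N)
\]
in $C^\bullet(\fa,N)$ is a quasi-isomorphism. The exterior degree in $\h^*$ defines a finite
filtration of this subcomplex. Its graded pieces are $\bigwedge^s\h^*\otimes C^\bullet(\fa,\h;N)$,
with the differential of the second factor.
\end{lemma}
\begin{proof}
Extend each $\xi\in\h^*$ by zero on the root spaces. This gives the displayed equality, and the last
assertion holds because $d\xi\in C^2(\fa,\h;\C)$. The Hochschild--Serre filtration \cite{HS53} for the
subalgebra $\h$ has $E_1^{r,s}=H^s(\h,Y^r)$, where $Y^r=\Hom(\bigwedge^r(\fa/\h),N)$. Since $Y^r$ is a
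direct product of weight modules, this space equals $\bigwedge^s\h^*\otimes(Y^r)^\h$. The inclusion
therefore induces an isomorphism on the first pages of two first-quadrant spectral sequences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Using Proposition~\ref{prop:glue}, define $\sigma$ as the composite
\[
 H^\bullet(\n,M)_0\xleftarrow{\ \sim\ }H^\bullet(T)\longrightarrow H^\bullet(\p,\h;M).
\]
It is a section of restriction, and it is natural because $T$ is functorial in $M$. This proves~(i).

Put $V=H^\bullet(\n,M)_0$, with zero differential, and choose cocycles $\tilde\sigma(x)$ representing
$\sigma(x)$, linearly in $x\in V$. Consider the chain map
\[
 \mu:C_\varnothing(\C)\otimes V\longrightarrow C_\varnothing(M),\qquad
 a\otimes x\longmapsto a\wedge\tilde\sigma(x).
\]
It sends $F^mC_\varnothing(\C)\otimes V$ into $F^mC_\varnothing(M)$. When $a\in F^m$ and
$a\wedge\tilde\sigma(x)$ is evaluated at height $m$, the only nonzero terms are those in which $a$
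receives all the arguments from $\m$. So the induced map $G^\gamma(\C)\otimes V\to G^\gamma(M)$ is
multiplication by the restriction of $\tilde\sigma(x)$ to $\n$, which represents $x$. By
\eqref{eq:pieces} and Proposition~\ref{prop:cup}, this map is a quasi-isomorphism for every $\gamma$.
Hence $\mu$ is a quasi-isomorphism modulo $F^m$ for every $m$.

Fix $k$, and choose $m$ larger than $\hgt\gamma_w$ for all $w$ of length at most $k+1$. By
\eqref{eq:pieces} and Lemma~\ref{lem:complete}, the complexes $F^mC_\varnothing(M)$ and
$F^mC_\varnothing(\C)$ have no cohomology in degrees at most $k+1$. The same is true of
$F^mC_\varnothing(\C)\otimes V$, because $V$ is nonnegatively graded. Reduction modulo $F^m$ thus
preserves $H^k$ on both sides of $\mu$. This proves~(ii).

Finally, multiplication by $\tilde\sigma$ defines a chain map
$C^\bullet(\p,\C)^\h\otimes V\to C^\bullet(\p,M)^\h$. It preserves the finite filtrations of
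Lemma~\ref{lem:absolute} and induces $1\otimes\mu$ on their graded pieces. Part~(iii) follows.
\end{proof}

\section{Consequences}
\subsection{Freeness, finiteness, and vanishing}
For $M=\C$, Theorem~\ref{thm:GL} shows that the nonzero groups in \eqref{eq:pieces} are lines in the
even degrees $2\ell(w)$. We recover the known fact \cite{Lep79,Kum02} that
\begin{equation}\label{eq:flag}
 \sum_k\dim H^k(\g,\h;\C)\,t^k=\sum_{w\in W}t^{2\ell(w)}.
\end{equation}
By Lemma~\ref{lem:absolute}, each $H^k(\g,\C)$ is then finite-dimensional.

\begin{corollary}\label{cor:general}
Let $M$ be an integrable $\g$-module.
\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=2pt]
\item $H^\bullet(\g,M)$ is a free $H^\bullet(\g,\C)$-module.
\item If all the spaces $M_{\gamma_w}$ are finite-dimensional, so are all the groups $H^k(\g,M)$.
\item If no $\gamma_w$ is a weight of $M$, then $H^\bullet(\g,M)=0$.
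\item There is a natural isomorphism $H^\bullet(\n,M)_0\cong H^\bullet(\n^-,M)_0$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first three statements follow from Theorem~\ref{thm:main} and Proposition~\ref{prop:finite}(i).
By the Chevalley involution, the theorem also holds for the opposite Borel subalgebra. Both sides of
(iv) are therefore isomorphic to $\C\otimes_{H^\bullet(\g,\C)}H^\bullet(\g,M)$.
\end{proof}

\subsection{Adjoint cohomology}
For $K,L\subseteq I$, the \emph{standard seaweed} $\s=\n_K^-\oplus\h\oplus\n_L$ is the intersection of
$\p_K$ with the parabolic opposite to $\p_L$. It equals $\p_K$ when $L=I$, and $\g$ when $K=L=I$. Put
\[
 Z_J=\{h\in\h:\alpha_j(h)=0\text{ for all }j\in J\}.
\]
A central element of $\s$ has weight zero, so $Z(\s)=Z_{K\cup L}$.

\begin{theorem}\label{thm:adjoint}
For every standard seaweed $\s$ in a Kac--Moody algebra, the inclusion of the center induces an
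isomorphism
\[
 H^\bullet(\s,\C)\otimes Z(\s)\xrightarrow{\ \sim\ }H^\bullet(\s,\s).
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:absolute}, it suffices to show that
\begin{equation}\label{eq:comparison}
 C^\bullet(\s,\h;Z(\s))\longrightarrow C^\bullet(\s,\h;\s)
\end{equation}
is a quasi-isomorphism.

Suppose first that $\s=\p_K$. Lemma~\ref{lem:root} shows that $\gamma_w$ is not a weight of $\s$ when
$\ell(w)\geq2$. By Proposition~\ref{prop:finite}(iii), $H^\bullet(\n,\s)_0$ is the cohomology of
\[
 \h\longrightarrow\bigoplus_{i\in I}\C e_i,\qquad h\longmapsto(-\alpha_i(h)e_i)_i.
\]
This map is surjective with kernel $Z_I$. So $Z_I\hookrightarrow\s$ induces an isomorphism on
$H^\bullet(\n,-)_0$, and the naturality in Theorem~\ref{thm:main} shows that \eqref{eq:comparison} is a
quasi-isomorphism.

For the general case we adapt the one-sided splitting of Coll and Hylton
\cite[Section~3]{CH26}. Put
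\[
 \fr=\fl_{K\cap L},\qquad\fq^+=\s\cap\fl_L,\qquad\fq^-=\s\cap\fl_K.
\]
The case already treated applies to $\fr$, to the parabolic $\fq^+$ of $\fl_L$, and, through the
Chevalley involution, to the opposite parabolic $\fq^-$ of $\fl_K$.

Consider a wedge of root vectors of $\s$. If it has a factor in $\fq^+$ outside $\fr$, its weight has a
positive coefficient at an index in $L\setminus K$. If it has a factor in $\fq^-$ outside $\fr$, its
weight has a negative coefficient at an index in $K\setminus L$. If it has factors of both kinds, its
weight is not a weight of $\s$, and every $\h$-invariant cochain kills it. If all its factors lie in
one of $\fq^+$, $\fq^-$, $\fr$, then such a cochain takes its value in the same subalgebra. Restriction
therefore gives an exact sequence of complexes
\[
 0\to C^\bullet(\s,\h;\s)\to C^\bullet(\fq^+,\h;\fq^+)\oplus C^\bullet(\fq^-,\h;\fq^-)
 \to C^\bullet(\fr,\h;\fr)\to0.
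\]
By the same weight considerations, the $\h$-relative complexes of $\s$, $\fq^\pm$ and $\fr$ with trivial
coefficients all coincide. The center-valued cochains thus form the subsequence obtained by tensoring
$C^\bullet(\fr,\h;\C)$ with
\[
 0\to Z_{K\cup L}\to Z_L\oplus Z_K\to Z_{K\cap L}\to0.
\]
This is exact because the simple roots are linearly independent. The five lemma completes the proof.
\end{proof}

\begin{corollary}\label{cor:adjoint}
Let $c$ be the corank of $A$, and let $\h$ have the minimal dimension $|I|+c$. Then
\[
 \dim H^k(\g,\g)=c\,\dim H^k(\g,\C)\qquad(k\geq0).
\]
In particular, $H^\bullet(\g,\g)=0$ if and only if $A$ is invertible. In degrees $0$, $1$, $2$ the
dimensions are $c$, $c^2$, $c\binom c2$.
\end{corollary}
\begin{proof}
We have $\dim Z_I=c$, so only the last sentence needs proof. Let $\h'$ be the span of the simple
coroots. The filtration of Lemma~\ref{lem:absolute} gives a spectral sequence converging to
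$H^\bullet(\g,\C)$. Its first page is $\bigwedge\h^*\otimes H^\bullet(\g,\h;\C)$, with the Koszul
differential of the map $\h^*\to H^2(\g,\h;\C)$, $\xi\mapsto[d\xi]$. The kernel of this map is
$H^1(\g,\C)=(\h/\h')^*$, so the map is surjective by \eqref{eq:flag}. Since $H^3(\g,\h;\C)=0$, we obtain
$H^2(\g,\C)=\bigwedge^2(\h/\h')^*$.
\end{proof}

\subsection{Leibniz homology}
Let $\fa$ be any complex Lie algebra. Pirashvili's spectral sequence \cite{Pir94} shows that
$H_\bullet(\fa,N)=0$ implies $HL_\bullet(\fa,N)=0$ for every module $N$. Moreover,
$HL_{k+1}(\fa)\cong HL_k(\fa,\fa)$. So the vanishing of adjoint homology implies that of Leibniz
homology in all positive degrees.

\begin{theorem}\label{thm:leibniz}
Suppose that no component of $A$ is of affine type, and let $\g'=[\g,\g]$. Then
$H_\bullet(\g',\g')=0$. Consequently $HL_k(\g')=0$ for all $k\geq1$.
\end{theorem}
\begin{proof}
The space $H_\bullet(\g',\g')$ is a weight module for $\h$, and $\h'=\h\cap\g'$ acts trivially on it.
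It is therefore enough to prove that $H_\bullet(\g',\g')_\lambda=0$ for each $\lambda\in\h^*$ that vanishes
on $\h'$. Such a $\lambda$ is $W$-invariant and extends to a character of $\g$.

Put $N=\g'\otimes\C_{-\lambda}$, and let $M=\bigoplus_\nu(N_\nu)^*\subseteq N^*$ be its restricted dual.
The $\alpha_i$-strings of roots are finite, so $M$ is integrable. If $M_{\gamma_w}\neq0$, then
$\gamma_w-\lambda\in\Delta\cup\{0\}$. Lemmas~\ref{lem:root} and~\ref{lem:vinberg} then force
$\lambda=0$ and $\ell(w)\leq1$. For $\lambda=0$, the complex of Proposition~\ref{prop:finite}(iii) is
\[
 (\h')^*\longrightarrow\C^I,\qquad\xi\longmapsto(-\xi(\alpha_i^\vee))_i,
\]
which is bijective. In all cases, then, $H^\bullet(\n,M)_0=0$.

By Theorem~\ref{thm:main}(ii), the complex $C^\bullet(\g,\h;N^*)=C^\bullet(\g,\h;M)$ is acyclic.
Lemma~\ref{lem:absolute} gives $H^\bullet(\g,N^*)=0$, that is, $H_\bullet(\g,N)=0$. The
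Hochschild--Serre spectral sequence of the ideal $\g'$ reads
\[
 E^2_{r,s}=\textstyle\bigwedge^r(\g/\g')\otimes H_s(\g',\g')_\lambda\Longrightarrow H_{r+s}(\g,N).
\]
If $s$ were minimal with $H_s(\g',\g')_\lambda\neq0$, then $E^2_{0,s}$ would survive, a contradiction.
\end{proof}

The hypothesis cannot be dropped, since $HL_2(\g')\neq0$ in affine type \cite{Gao00}.

\subsection{Tensor powers and Hochschild cohomology}
In this subsection every component of $A$ is of indefinite type.

\begin{lemma}\label{lem:negative}
Let $M$ be an integrable $\g$-module, and let $N$ be a weight $\fb$-module whose weights lie in
$-Q_+\setminus\{0\}$. Then $H^\bullet(\n,N\otimes M)_0=0$.
\end{lemma}
\begin{proof}
We first show that $H^q(\n,M)_\beta=0$ for all $0\neq\beta\in Q_+$ and all integrable $M$. We argue by
induction on $q$, the case $q<0$ being trivial. By Lemma~\ref{lem:vinberg}, there is an $i$ with
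$\beta(\alpha_i^\vee)<0$. If this value is $-1$, Lemma~\ref{lem:reflection} gives the vanishing.
Otherwise $\beta'=s_i\cdot\beta$ is $\{i\}$-dominant and exceeds $\beta$ by a positive multiple of
$\alpha_i$. Then $H^q(\n,M)_\beta\cong H^{q-1}(\n,M)_{\beta'}=0$.

Now filter $N$ by the submodules $\bigoplus_{\hgt\beta\leq m}N_{-\beta}$. Each successive quotient is a
finite sum of spaces $N_{-\beta}$ with trivial action of $\n$. We have
$C^\bullet(\n,N_{-\beta}\otimes M)_0=C^\bullet(\n,M')_\beta$, where $M'$ is a direct sum of copies of $M$,
and this complex is acyclic by the first step. Pass to the union by
Proposition~\ref{prop:finite}(ii).
\end{proof}

\begin{theorem}\label{thm:tensor}
For every $k\geq0$, there is an isomorphism
\[
 H^\bullet(\g,\g^{\otimes k})\cong H^\bullet(\g,\C)\otimes H^\bullet(\n,\fb^{\otimes k})_0,
\]
and these spaces are finite-dimensional in each degree. The same holds for symmetric and exterior
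powers. Moreover,
\[
 HH^\bullet(U(\g))\cong H^\bullet(\g,\C)\otimes H^\bullet(\n,U(\fb))_0,
\]
where $U(\fb)$ carries the adjoint action.
\end{theorem}
\begin{proof}
The $k$-th tensor power of the two-term complex $\g\to\g/\fb$ is a finite resolution of
$\fb^{\otimes k}$ whose initial term is $\g^{\otimes k}$. Its other terms are sums of modules
$(\g/\fb)^{\otimes j}\otimes\g^{\otimes(k-j)}$ with $j\geq1$, to which Lemma~\ref{lem:negative} applies.
Hence the inclusion $\fb^{\otimes k}\subseteq\g^{\otimes k}$ induces an isomorphism on
$H^\bullet(\n,-)_0$, and Theorem~\ref{thm:main} gives the first formula. The weight spaces of
$\fb^{\otimes k}$ are finite-dimensional, so Proposition~\ref{prop:finite}(i) gives the finiteness. All the
maps commute with permutations of the factors, which settles the symmetric and exterior powers.

Finally, $HH^\bullet(U(\g))\cong H^\bullet(\g,U(\g))$ for the adjoint action
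\cite[Chapter~XIII]{CE56}. Symmetrization identifies the pair of $\fb$-modules $U(\fb)\subseteq U(\g)$
with $\bigoplus_kS^k\fb\subseteq\bigoplus_kS^k\g$. Now apply Proposition~\ref{prop:finite}(ii) and
Theorem~\ref{thm:main}.
\end{proof}

\section{Examples}
\begin{example}[Finite type and the hypotheses]
If $I$ is spherical, Lemma~\ref{lem:dominant} with $J=I$ gives $H^\bullet(\n,M)_0=M^{\g}$, and
Theorem~\ref{thm:main} becomes Whitehead's theorem.

Integrability is needed even for $\mathfrak{sl}_2$. The Verma module $M$ of highest weight zero has
$H^0(\n,M)_0=\C$, but $H^0(\g,M)=0$. Theorem~\ref{thm:tensor} fails in finite type, because the Casimir
tensor is an invariant of $\g\otimes\g$ that does not lie in $\fb\otimes\fb$.
\end{example}

\begin{example}[Cohomology without invariants]\label{ex:loop}
Let $\g$ be of type $A_1^{(1)}$, including the degree derivation. Let $V(2m)$ be the simple
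$\mathfrak{sl}_2$-module of dimension $2m+1$. The loop module $M=V(2m)\otimes\C[t,t^{-1}]$ is
integrable of level zero. Apply Lemma~\ref{lem:dominant} to the finite node and set $t=1$ in the values
of the cochains. This gives
\[
 H^\bullet(\n,M)_0\cong H^\bullet\bigl(\mathfrak{sl}_2[t],\mathfrak{sl}_2;V(2m)\bigr),
\]
where $\mathfrak{sl}_2[t]$ acts by evaluation at $1$. A translation of $t$ moves the evaluation point
to $0$. Since $H_q(t\,\mathfrak{sl}_2[t],\C)\cong V(2q)$ by \cite{GL76}, the right side is a line in
degree $m$. Therefore
\[
 H^k(\g,M)\cong H^{k-m}(\g,\C),
\]
although $M^{\g}=0$ for $m>0$.
\end{example}

\begin{example}[Invertible and singular indefinite matrices]\label{ex:singular}
The Cartan matrices of $E_{10}$ and $E_{11}$ are invertible. By Corollary~\ref{cor:adjoint} and
Theorem~\ref{thm:leibniz}, these algebras have no adjoint cohomology and no adjoint homology in any
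degree.

Now take
\[
 A=\begin{pmatrix}2&-3&-1&0\\-3&2&0&-1\\-1&0&2&-3\\0&-1&-3&2\end{pmatrix}.
\]
This matrix is indecomposable and its row sums are negative, so it is of indefinite type. It kills
the vector $(1,1,-1,-1)$. Hence $\alpha_1^\vee+\alpha_2^\vee-\alpha_3^\vee-\alpha_4^\vee$ is a nonzero
central element of $\g'$. The algebra $\g'$ is finitely presented by the Chevalley and Serre relations
and has a nonzero abelian ideal, yet $HL_k(\g')=0$ for every $k\geq1$.
\end{example}

\end{document}
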